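# Convolution isomorphism for arbitrary maps and composite singularities

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $g_1(y_1),\dots,g_n(y_n)$ be germs of holomorphic functions in disjoint sets of variables, and let $f(x_1,\dots,x_n)$ be one more germ, all vanishing at the origin. One wants to describe the Milnor fiber of $f\circ g=f(g_1,\dots,g_n)$ by data attached to $f$ and to $g$ separately. For $f=x_1+x_2$ this is the theorem of Sebastiani and Thom [S-T]. Némethi and Steenbrink [N-S] studied the spectral pairs for $n=2$, and Terasoma [T] did so for every $n$.

For a germ $h$, let $\phi_h$ be the class of the Milnor fiber cohomology in the Grothendieck ring of mixed Hodge structures, with the action of the semisimple part of the monodromy. Put $\Phi_h=\phi_h-1$. Choose $d_i$ such that the action on the cohomology for $g_i$ factors through $G_i=\mu_{d_i}$. For $I\subset[1,n]$ put $G_I=\prod_{i\notin I}G_i$. Let $f_I$ be the restriction of $f(\xi_1^{d_1},\dots,\xi_n^{d_n})$ to $B_I=\{\xi_i=0\ (i\in I)\}$, and let $\tilde\Phi_{f_I}$ be $\Phi_{f_I}$ with its $G_I$-action.

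**Theorem 0.1** ([T, Theorem 3.6.1]). *If $f$ is convenient and Newton non-degenerate, then*
$$\Phi_{f\circ g}=\sum_{I\subset[1,n]}(-1)^{\#I}\Big(\prod_{i\notin I}\phi_{g_i}\cdot\tilde\Phi_{f_I}\Big)^{G_I}\prod_{i\in I}\Phi_{g_i}^{G_i}.\tag{0.1}$$

Terasoma also proved an $\ell$-adic version under tameness hypotheses. Guibert, Loeser and Merle gave formulas in the Grothendieck ring of varieties, for non-degenerate $f$ [GLM1] and for $n=2$ [GLM2].

For $f=x_1+x_2$ there are actual isomorphisms. They are due to Massey [M] for constructible complexes, to Illusie [I] for étale sheaves, and to Saito [Sai] for mixed Hodge modules. Descombes and Scholbach [D-S] treat $x_1+x_2$ and $x_1x_2$ for motivic spectra in characteristic zero. Illusie's method, a Künneth formula for nearby cycles over general bases, also applies to other $f$, but it is specific to étale sheaves. In all these results the variables are separated.

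In this paper we prove an isomorphism that assumes neither non-degeneracy, nor separation of variables, nor tameness. It holds in every coefficient system $D$ in which the exponential characteristic is invertible (§1.1). Examples are mixed Hodge modules, $\ell$-adic sheaves and étale motives, which are *étale-local*, and motivic spectra, which are not.

**Theorem 0.2** (Theorem 2.2.2 and Proposition 2.3.1). *Let $g:Y\to X$ be any morphism of varieties over a perfect field. Let $M\in D(Y)$ be a geometric object, for example the unit $\mathbf 1_Y$, or any bounded complex of mixed Hodge modules. There exist a smooth variety $W$ and a proper morphism $\pi:W\to X$ with the following properties.*

1. *$\dim W\le\dim X$ if $D$ is étale-local, and $\dim W\le 2\dim X$ in general.*
2. *For every $f:X\to\mathbb A^1$ there is a canonical isomorphism of nearby cycles, compatible with the monodromy,*
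$$\Psi_{f\circ g}(M)\ \simeq\ pr_1^!M\ \star_A\ \Psi_{f\circ\pi}(\mathbf 1_W).\tag{0.2}$$
*The same holds for vanishing cycles.*

Here $\star$ is convolution of kernels, and $A=pr_1^!\mathbf 1_W$ is the convolution algebra on $W\times_XW$. The kernel $pr_1^!M$ on $Y\times_XW$ is a right $A$-module. None of these depends on $f$. The function $f$ enters only through the constant sheaf on $W$, whose dimension is bounded independently of $Y$.

For Hodge modules, the stalks of (0.2) give each cohomology group of the Milnor fiber, with its mixed Hodge structure and its full monodromy. In the situation of Theorem 0.1, the disjoint union of the $B_I$ plays the role of $W$.

In Section 1 we prove a generation theorem by toric geometry, and in Section 2 we deduce (0.2). Section 3 treats separated variables, including holomorphic germs, and recovers (0.1) for every $f$.

The generation theorem extends to bases of any dimension a theorem of Ayoub on specialization systems [A, 3.3.46], which is also the main tool of [D-S]. That one should modify the base goes back to Sabbah [Sab] and Orgogozo [Or]. Axiom (C4) below abstracts an argument of Deligne [De]. The algebra $A$ is a sheaf version of the algebra in [C-G].

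The bound $\dim X$ is sharp. We do not know whether $2\dim X$ is sharp for motivic spectra. Non-algebraic germs are treated only when the variables are separated.

## §1 Closed classes and reduction of dimension

### §1.1 Coefficient systems

Let $k$ be a perfect field of exponential characteristic $p$. A variety is a separated $k$-scheme of finite type.

A *coefficient system* $D$ assigns to each variety a presentable stable symmetric monoidal $\infty$-category, with pull-backs $a^*$, subject to the axioms of Voevodsky and Ayoub. These are localization, $\mathbb A^1$-invariance, invertibility of the Tate twist, and the existence for smooth $a$ of a left adjoint $a_\sharp$ of $a^*$ satisfying base change and the projection formula. Such a system has the six operations ([A], [C-D]). It receives a morphism from the system $SH$ of motivic spectra that commutes with $a^*$, $\otimes$ and $a_!$ [D-G]. We always assume that $p$ is invertible in $D$.

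We call $D$ *étale-local* if $a^*$ is conservative for every étale surjection $a$. We put $\varepsilon=1$ in this case and $\varepsilon=2$ otherwise. Étale-local examples are étale motives, étale $\mathbb Z/\ell^m$-sheaves, ind-constructible $\ell$-adic sheaves, sheaves on complex points, and $\operatorname{Ind}D^bMHM$ [Tu1].

An object of $D(Y)$ is *geometric* if it lies in the thick subcategory generated by the Tate twists of the objects $a_!\mathbf 1_Z$, for all $a:Z\to Y$. For $SH$ these are the compact objects.

**Lemma 1.1.1.** *Let $a:Y'\to Y$ be a morphism.*

1. *If $a$ is finite, then $a_*$ is conservative.*
2. *If $a$ is a finite universal homeomorphism, then $\mathrm{id}\simeq a_*a^*$.*
3. *If $a$ is an alteration of integral varieties whose degree is a power of $p$, then $\mathbf 1$ is a direct summand of $a_*\mathbf 1$ over a dense open subset of $Y$.*

*Proof.* (1) Suppose $a_*M=0$. The fiber of $Y'\times_YY'$ over a generic point of $Y$ is discrete. So over a dense open subset of $Y$, the diagonal is an open and closed subset. There $M$ is a summand of $pr_{1*}pr_2^*M=a^*a_*M=0$. We conclude by proper base change and noetherian induction.

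(2) For $SH[1/p]$ the functor $a^*$ is an equivalence [E-K, Theorem 2.1.1]. Hence $\mathbf 1\simeq a_*\mathbf 1$ in $SH[1/p]$, and so in $D$. Now use the projection formula.

(3) We may assume $p>1$ and work in $SH[1/p]$. After shrinking $Y$ and using (2), we may assume that $a$ is finite étale. At the generic point $\operatorname{Spec}K$, the composite $\mathbf 1\to a_*\mathbf 1\simeq a_\sharp\mathbf 1\to\mathbf 1$ is given by the class of the trace form in $GW(K)$ [Ho, Theorem 1.9 and §5]. Since $K$ is not formally real, the kernel of the rank $GW(K)\to\mathbb Z$ is a nil ideal. So this class is a unit in $GW(K)[1/p]$. By continuity of $SH$, the composite is invertible over a dense open subset. ∎

### §1.2 Closed classes

Fix a variety $X$.

**Definition 1.2.1.** A *closed class* $\mathcal C$ over $X$ consists of thick subcategories $\mathcal C(Y)\subset D(Y)$, stable under Tate twists, for all $X$-varieties $Y$. For every $X$-morphism $a:Y'\to Y$ we require the following.

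- **(C1)** If $a$ is smooth and $M\in\mathcal C(Y)$, then $a^*M\in\mathcal C(Y')$.
- **(C2)** Let $a$ be smooth and surjective. If $\varepsilon=2$, assume also that $a$ has sections Zariski locally on $Y$. Then $a^*M\in\mathcal C(Y')$ implies $M\in\mathcal C(Y)$.
- **(C3)** If $a$ is proper and $M\in\mathcal C(Y')$, then $a_*M\in\mathcal C(Y)$.
- **(C4)** Let $a$ be proper, and let $\Sigma\subset Y'$ be closed and finite over $Y$. If $M|_{Y'\setminus\Sigma}$ and $a_*M$ belong to $\mathcal C$, then so does $M$.

We say that $P\in D(W)$ *generates* $M\in D(Y)$ if every closed class containing $P$ contains $M$.

Membership in a closed class is Zariski local. If $\varepsilon=1$, it is étale local.

**Lemma 1.2.2.** *Let $X'$ be an $X$-variety. Let $C_Y:D(Y)\to D(Y\times_XX')$ be exact functors which commute, object by object, with Tate twists, smooth pull-back and proper push-forward. Then the objects $M$ with $C(M)=0$ form a closed class.*

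*Proof.* (C1) and (C3) are clear. In (C2), pull-back along any base change of $a$ is conservative. In (C4), the object $C(M)$ is supported on $\Sigma\times_XX'$, and its push-forward $C(a_*M)$ is zero. Hence it vanishes by Lemma 1.1.1(1). ∎

**Lemma 1.2.3.** *If $P_i$ generates $M_i$ over $X_i$ for $1\le i\le n$, then $\boxtimes P_i$ generates $\boxtimes M_i$ over $\prod X_i$.*

*Proof.* Let $\mathcal C$ be a closed class over $X_1\times X'$, and fix an object $M'$ on an $X'$-variety. The objects $M$ with $M\boxtimes M'\in\mathcal C$ form a closed class over $X_1$. So we may replace $P_i$ by $M_i$ one factor at a time. ∎

### §1.3 Toric models

For a closed class $\mathcal C$ over $X$, consider the condition
$$a_!\mathbf 1_Z\in\mathcal C\quad\text{for every $X$-morphism $a:Z\to Y$ with }\dim Z\le d.\tag{$*_d$}$$

Let $S$ be a smooth variety with a morphism to $X$, and let $x:S\to\mathbb A^r$ be a smooth morphism. Take a lattice $N$, a homomorphism $\alpha:N\to\mathbb Z^r$, and a fan $F$ in $N_{\mathbb R}$ with $\alpha(|F|)\subset\mathbb R^r_{\ge0}$. Let $T_F$ be the toric variety of $F$, with torus $T_N$ and toric morphism $\alpha:T_F\to\mathbb A^r$. Put
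$$V_F=\{(s,u,w)\in S\times\mathbb G_m^r\times T_F\mid x(s)=u\cdot\alpha(w)\}.$$
This is an $X$-variety through $S$. Such varieties are charts of the stack of logarithmic structures [Ol]. Let $J_F\in D(V_F)$ be the extension by zero of the unit on the open subset $\{w\in T_N\}\simeq x^{-1}(\mathbb G_m^r)\times T_N$.

**Proposition 1.3.1.** *If $\mathcal C$ satisfies $(*_d)$ for $d=\varepsilon\dim S$, then $J_F\in\mathcal C$ for all $(N,\alpha,F)$.*

*Proof.* Call $F$ *good* if $J_F\in\mathcal C$. A fan is good if and only if each of its cones is good. We use induction on the rank $m$ of $N$.

*Step 1: $\alpha$ is injective.* Then $m\le r\le\dim S$. If $\varepsilon=2$, the condition $(*_d)$ applies directly.

Let $\varepsilon=1$. Choose $N''\subset\mathbb Z^r$ such that $\alpha(N)\oplus N''$ has finite index. Pull $V_F$ back by the isogeny
$$T_N\times T_{N''}\to\mathbb G_m^r,\qquad (v,v'')\mapsto u=\alpha(v)v''.$$
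The substitution $w'=vw$ identifies the result with $T_N\times V''$, where
$$V''=\{(s,v'',w')\mid x(s)=v''\alpha(w')\}.$$
Since $\dim V''\le\dim S$, the pull-back of $J_F$ lies in $\mathcal C$ by $(*_d)$ and (C1). An isogeny of tori is a finite universal homeomorphism followed by an étale surjection. So $F$ is good by Lemma 1.1.1(2), (C3) and (C2).

*Step 2: a cone $\sigma$ of dimension less than $m$.* Write $N=N'\oplus N''$ with $N'=N\cap\mathbb R\sigma$. The substitution $u\mapsto u\,\alpha(w'')$ identifies $V_\sigma$ with $V'_\sigma\times T_{N''}$, where $V'_\sigma$ is formed with the lattice $N'$. So $\sigma$ is good by induction and (C1).

*Step 3: $\alpha$ is not injective and $\dim\sigma=m$.* Write $N=N'\oplus\mathbb Ze$ with $\alpha(e)=0$. Choose a fan $F'$ in $N'_{\mathbb R}$ whose support is the projection of $\sigma$. It is good by induction.

Let $F_1$ be the product of $F'$ with the complete fan in $\mathbb Re$. Then $V_{F_1}=V_{F'}\times\mathbb P^1$. The object $J_{F_1}$ is the fiber of the restriction map from the pull-back of $J_{F'}$ to the sections $0$ and $\infty$. So $F_1$ is good by (C1) and (C3).

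Let $F_2$ be the subdivision of $F_1$ by the hyperplanes spanned by the facets of $\sigma$. The map $a:V_{F_2}\to V_{F_1}$ is a base change of $T_{F_2}\to T_{F_1}$. It is proper, and $a_*J_{F_2}=J_{F_1}$. Let $\Sigma\subset V_{F_2}$ be the preimage of the finite set of torus fixed points of $T_{F_2}$. Then $\Sigma$ is finite over $V_{F_1}$. Its complement is covered by the $V_\tau$ with $\dim\tau<m$, and these cones are good by Step 2. By (C4), $F_2$ is good.

The cones of $F_2$ contained in $\sigma$ form a good subdivision of $\sigma$. Hence $\sigma$ is good by (C3). ∎

Let $(Z,\Delta_Z)$ and $(S,\Delta_S)$ be smooth varieties with simple normal crossing divisors. Let $h:Z\to S$ satisfy $h^{-1}(\Delta_S)\subset\Delta_Z$. Recall that $h$ is *log smooth* if $h^*\Omega^1_S(\log\Delta_S)\to\Omega^1_Z(\log\Delta_Z)$ is injective on every fiber.

**Corollary 1.3.2.** *Let $h$ be a log smooth $X$-morphism, and let $j:Z\setminus\Delta_Z\to Z$ be the inclusion. If $\mathcal C$ satisfies $(*_d)$ for $d=\varepsilon\dim S$, then $j_!\mathbf 1\in\mathcal C$.*

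*Proof.* The question is local. So we may take étale coordinates $(x_1,\dots,x_r,t_1,t_2,\dots)$ on $S$ with $\Delta_S=\{x_1\cdots x_r=0\}$, and a smooth map $z:Z\to\mathbb A^m$ with $\Delta_Z=\{z_1\cdots z_m=0\}$. Then $x\circ h=u\cdot\alpha(z)$, for some $u:Z\to\mathbb G_m^r$ and a monomial map $\alpha$. For $\sigma=\mathbb R^m_{\ge0}$ define
$$b:Z\times\mathbb G_m^m\to V_\sigma,\qquad(\zeta,v)\mapsto\big(h(\zeta),\ u(\zeta)\alpha(v)^{-1},\ v\cdot z(\zeta)\big).$$
Both sides are smooth over $T_\sigma=\mathbb A^m$.

The forms $dt_l$, $d\log x_i$, $d\log w_j$ are a basis of the logarithmic forms on $V_\sigma$. Their pull-backs are $dt_l$, $d\log x_i$ and $d\log v_j+d\log z_j$. These are independent in every fiber, because $h$ is log smooth. Dividing by the span of the $d\log w_j$, we see that $b^*$ is fiberwise injective on differentials relative to $\mathbb A^m$. Hence $b$ is smooth.

Now $b^*J_\sigma$ is the pull-back of $j_!\mathbf 1$ to $Z\times\mathbb G_m^m$. Apply Proposition 1.3.1, (C1) and (C2). ∎

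### §1.4 Generation theorem

We use the following case of a theorem of Temkin [Te, Theorem 1.2.9]. Let $Z\to S_0$ be a dominant morphism of integral varieties. Then there are projective alterations $Z'\to Z$ and $S\to S_0$ of $p$-power degree, with $Z'$ and $S$ smooth, and a compatible morphism $Z'\to S$ which is log smooth for suitable simple normal crossing divisors.

**Theorem 1.4.1.** *Every geometric object on an $X$-variety is generated by $\mathbf 1_W$, for some smooth variety $W$ which is proper over $X$ and has $\dim W\le\varepsilon\dim X$.*

*Proof.* Let $\mathcal C$ consist of the objects generated by some such $\mathbf 1_W$. It is a closed class, since we may take finite disjoint unions of the varieties $W$. We prove $(*_d)$ for all $d$ by induction.

Assume $(*_{d-1})$, and let $a:Z\to Y$ be given with $\dim Z=d$. By localization, whether $a_!\mathbf 1_Z$ lies in $\mathcal C$ depends only on a dense open subset of $Z_{\rm red}$. So we may assume that $Z$ is integral and, by Nagata compactification, that $a$ is proper. By (C3) it suffices to show $\mathbf 1_Z\in\mathcal C(Z)$. For this we may assume that $Z$ is proper over $X$, by (C1).

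Apply Temkin's theorem to $Z$ and its image $S_0\subset X$. If $d\le\varepsilon\dim X$, then $\mathbf 1_{Z'}\in\mathcal C$ by definition. Otherwise $d-1\ge\varepsilon\dim S$, and Corollary 1.3.2 together with $(*_{d-1})$ gives $\mathbf 1_{Z'}\in\mathcal C$.

Choose a dense open $U\subset Z$ as in Lemma 1.1.1(3), with preimage $U'\subset Z'$. The extension by zero of $\mathbf 1_{U'}$ lies in $\mathcal C(Z')$ by $(*_{d-1})$. Its push-forward to $Z$ has the extension by zero of $\mathbf 1_U$ as a summand. One more use of $(*_{d-1})$ gives $\mathbf 1_Z\in\mathcal C$. ∎

Now let $k$ be algebraically closed. Every finite separable extension of $k((x))$ comes functorially from a finite étale cover $B^0\to\mathbb G_m$ [Ka, Theorem 1.4.1]. The normalization $\pi:B\to\mathbb A^1$ is its *Katz–Gabber cover*, and it has one point over $0$. In characteristic zero these are the covers $x=\xi^d$.

**Corollary 1.4.2.** *Let $k$ be algebraically closed, and let $D$ be étale-local and $\mathbb Q$-linear. Let $M$ be a geometric object on an $\mathbb A^1$-variety. Let $B$ be a sufficiently large Galois Katz–Gabber cover, and put*
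$$P=\pi_!\mathbf 1_{B^0}\oplus\mathbf 1_{\{0\}}\in D(\mathbb A^1).$$
*Then $M$ belongs to every closed class which contains $P$ and all objects on varieties lying over $\mathbb G_m$.*

*Proof.* By Theorem 1.4.1 we may take $M=\mathbf 1_W$, where $W$ is smooth, connected, proper over $\mathbb A^1$, and of dimension at most one. If $W$ maps to a point, the claim follows from (C4) and (C1).

Otherwise $W$ is finite over $\mathbb A^1$. By Lemma 1.1.1(2) and (C4) we may assume that it is separable. Near each point over $0$ it is étale locally isomorphic to a Katz–Gabber cover $B'$, so we may assume $W=B'$. If $B$ dominates $B'$, then the direct image of $\mathbf 1_{B'^0}$ is a summand of $\pi_!\mathbf 1_{B^0}$, by the trace. So the direct image of $\mathbf 1_{B'}$ lies in the class, and (C4) applies. ∎

## §2 Kernels and convolution isomorphism

### §2.1 The comparison morphism

We use the $(\infty,2)$-category of kernels over $X$ [H-M, §4.1]. Its objects are the $X$-varieties. The $1$-morphisms $Z\to Y$ form the category $D(Y\times_XZ)$. Composition is the convolution
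$$K\star L=pr_{13!}(pr_{12}^*K\otimes pr_{23}^*L),$$
which preserves colimits in each variable.

An object $M\in D(Y)$ is a $1$-morphism $X\to Y$. If $g:Y\to X$ is the structure map and $Q\in D(X)$, then $M\star Q=M\otimes g^*Q$. The right adjoint of $-\star Q$ is
$$M^Q=\underline{Hom}(g^*Q,M).$$

Tate twists, pull-backs and $!$-push-forwards have the form $T\star-$ for a kernel $T$. For a twist, a smooth pull-back or a proper push-forward, $T$ has a left adjoint in the category of kernels [H-M, §§4.2, 4.4–4.6].

Fix an $X$-variety $W$ and $P\in D(W)$. The functor $-\star P:D(Y\times_XW)\to D(Y)$ has the right adjoint
$$H(M)=\underline{Hom}(pr_2^*P,\,pr_1^!M).$$
In particular $A=H(P)$ is the endomorphism algebra of $P$ in the monoidal category $D(W\times_XW)$, and $P$ is a left $A$-module [L, §4.7.1].

For a right $A$-module $K$ and a left $A$-module $L$, let $K\star_AL$ be the colimit of the bar construction $K\star A^{\star\bullet}\star L$. On free modules, $-\star_AP$ is $-\star P$. Hence its right adjoint lifts $H$ to right $A$-modules, and we obtain a counit $H(M)\star_AP\to M$. Likewise $-\star Q$ commutes with the formation of free left modules. So $P^Q$ is a left $A$-module, and $P^Q\star Q\to P$ is $A$-linear.

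We define
$$\theta_M:H(M)\star_AP^Q\to M^Q$$
as the adjoint of the composite
$$H(M)\star_AP^Q\star Q\to H(M)\star_AP\to M.\tag{2.1.1}$$
It is natural in $M$ and in $Q$.

**Lemma 2.1.1.** *The functor $M\mapsto\operatorname{Cone}(\theta_M)$ commutes with Tate twists, smooth pull-back and proper push-forward.*

*Proof.* Let $T$ be a kernel with a left adjoint $T'$. Applying $T\star-$ to the counits and taking adjoints gives
$$\beta:T\star H(M)\to H(T\star M),\qquad\beta':T\star M^Q\to(T\star M)^Q,$$
where $\beta$ is $A$-linear. For every $K$, the map $\beta$ induces the chain of equivalences
$$\operatorname{Map}(K,T\star H(M))\simeq\operatorname{Map}(T'\star K\star P,M)\simeq\operatorname{Map}(K\star P,T\star M)\simeq\operatorname{Map}(K,H(T\star M)).$$
So $\beta$ is invertible. The same argument applies to $\beta'$. Finally
$$\theta_{T\star M}\circ(\beta\star_A\mathrm{id})\simeq\beta'\circ(T\star\theta_M),$$
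since both sides are adjoint to the image of (2.1.1) under $T\star-$. ∎

**Theorem 2.1.2.** *If $P$ generates $M$, then $\theta_M$ is an isomorphism for every $Q\in D(X)$.*

*Proof.* By Lemmas 2.1.1 and 1.2.2, the objects $M$ with $\theta_M$ invertible form a closed class. It contains $P$, because $\theta_P$ is the canonical isomorphism $A\star_AP^Q\simeq P^Q$. ∎

### §2.2 Vanishing cycle functors and convolution theorem

**Definition 2.2.1.** A *test diagram* is a functor $E:\Lambda^{op}\to D(\mathbb A^1)$, with $\Lambda$ small. For $h:Y\to\mathbb A^1$ and the inclusion $i:h^{-1}(0)\to Y$, put
$$\Psi^E_h(M)=\operatorname*{colim}_{\lambda\in\Lambda}\ i_*i^*\underline{Hom}(h^*E_\lambda,M).$$

The usual functors are of this form.

- Let $E_\lambda=a_{\lambda\sharp}\mathbf 1$ for smooth maps $a_\lambda$ to $\mathbb A^1$. Ayoub's diagram of tori over $\mathbb G_m$ gives his motivic nearby cycles [A, §3.5]. For $k$ algebraically closed, the tower of all covers $B^0$ gives $R\Psi$ for torsion étale sheaves, with the action of the whole inertia group.
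- For Hodge modules, let $E_\lambda=j_!\mathcal L_\lambda^\vee$, where the $\mathcal L_\lambda$ are the variations on $\mathbb G_m$ spanned by the functions $t^{a/m}\log^bt$. This gives Saito's nearby cycles, up to the usual shift (see [Ko], [Tu2, §3]). The operators $T_s$ and $N$ come from morphisms of diagrams.
- Replacing $E_\lambda$ by the fiber of $E_\lambda\to\mathbf 1$ turns nearby cycles into vanishing cycles.

**Theorem 2.2.2 (Convolution isomorphism).** *Let $g:Y\to X$ be a morphism of varieties, and let $M\in D(Y)$ be geometric. There is a proper morphism $\pi:W\to X$, with $W$ smooth and $\dim W\le\varepsilon\dim X$, such that for all $f:X\to\mathbb A^1$ and all test diagrams $E$ there is an isomorphism*
$$pr_1^!M\star_A\Psi^E_{f\circ\pi}(\mathbf 1_W)\xrightarrow{\ \sim\ }\Psi^E_{f\circ g}(M),\qquad A=pr_1^!\mathbf 1_W.$$
*It is natural in $E$, and in particular it respects the monodromy. If $g=\prod g_i$ and $M=\boxtimes M_i$ with the $M_i$ geometric, one can take $W=\prod W_i$, where $W_i$ depends only on $(g_i,M_i)$.*

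*Proof.* Choose $W$ by Theorem 1.4.1, using Lemma 1.2.3 in the product case. Put $P=\mathbf 1_W$, so that $H(M)=pr_1^!M$. Theorem 2.1.2 with $Q=f^*E_\lambda$ gives a diagram of isomorphisms. Apply $-\star f^*\mathbf 1_{\{0\}}$, which is the functor $i_*i^*$, and take the colimit over $\Lambda$. Both operations commute with $H(M)\star_A-$. ∎

**Remark 2.2.3.** Taking $M=\mathbf 1_Y$ and $Q=\mathbf 1$ in Theorem 2.1.2 shows that $\pi(W)$ must contain $g(Y)$. So the bound $\dim X$ cannot be lowered.

Nor can $W$ always be finite over $X$ in Theorem 1.4.1, as it is in Terasoma's situation. Consider $g(u,v)=(u,uv)$ and sheaves of $\mathbb Q$-vector spaces on $\mathbb C^2$. If $\mathbf 1_W$ generated $\mathbf 1_Y$ with $\pi$ finite, then so would $P=\pi_*\mathbf 1$, by (C4). This $P$ is locally constant outside a curve $\Delta$.

For $e=1,2$ and general $c$, let $Q_e$ be the constant sheaf on the real arc $\{(t,ct^e)\mid t>0\}$, extended by zero. As a module over $\underline{End}(P)_0$, the stalk $(P^{Q_e})_0$ is $P_x[-3]$, where $x$ is a point of the arc near $0$. The complement of $\Delta$ in a small ball is connected, so these two modules are isomorphic. But $(\mathbf 1_Y^{Q_1})_0=0$ and $(\mathbf 1_Y^{Q_2})_0=\mathbb Q[-3]$. This contradicts Theorem 2.1.2.

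### §2.3 Supplement for mixed Hodge modules

**Proposition 2.3.1.** *Let $k=\mathbb C$ and $D=\operatorname{Ind}D^bMHM$. The isomorphism of Theorem 2.2.2 exists for every $M\in D^bMHM(Y)$, geometric or not, and all test diagrams with values in $D^bMHM(\mathbb A^1)$.*

*Proof.* The functor $\mathrm{rat}$ to sheaves on complex points preserves colimits, and it commutes with the six operations on bounded objects [Tu1]. So it carries $\theta_M$ to $\theta_{\mathrm{rat}M}$ when $Q$ is bounded.

This functor is conservative. Indeed, let $K=\operatorname{colim}K_\mu$ be an ind-object with $\mathrm{rat}K=0$. Constructible sheaves are noetherian. So each $K_\mu$ maps to some $K_{\mu'}$ by zero on cohomology for the constructible t-structure. By iteration, for any $b$ some transition map out of $K_\mu$ factors through an object concentrated in degrees $\le b$. For $b\ll0$ such a map is zero, because $R\operatorname{Hom}(K_\mu,-)$ has finite cohomological dimension. Thus $K=0$.

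It therefore suffices to treat $\mathrm{rat}M$. Its cohomology sheaves are, on suitable strata, local systems with quasi-unipotent monodromy at infinity. By resolution of singularities and Kawamata's covering lemma, $\mathrm{rat}M$ lies in the thick subcategory generated by finitely many objects $a_*j_!\mathcal V$. Here $a:Z\to Y$ is proper, $Z$ is smooth, $j$ is the complement of a simple normal crossing divisor, and $\mathcal V$ is a local system with unipotent local monodromy.

Choose $W$ by Theorem 1.4.1 so that $\mathbf 1_W$ generates all the corresponding objects $j_!\mathbf 1$. If a complex vanishes on a classical open subset of $Z$, then both sides of $\theta$ vanish there. So the cone of $\theta$ is local for the classical topology. Locally $j_!\mathcal V$ is an iterated extension of copies of $j_!\mathbf 1$. Hence $\theta_{j_!\mathcal V}$ is invertible, and Lemma 2.1.1 shows that $\theta_{\mathrm{rat}M}$ is invertible. We conclude as in Theorem 2.2.2. ∎

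## §3 Composite singularities

### §3.1 Separated variables

Let $k$ be algebraically closed, and let $D$ be étale-local and $\mathbb Q$-linear. Let $g_i:Y_i\to\mathbb A^1$ be morphisms, let $M_i\in D(Y_i)$ be geometric, and put $g=\prod g_i$.

Choose $\pi_i:B_i\to\mathbb A^1$ and $P_i$ by Corollary 1.4.2, and let $G_i$ be the Galois group. Its order may be divisible by $p$, so no tameness is required. Put
$$\pi=\prod\pi_i,\qquad B_I^0=\prod_{i\notin I}B_i^0\times\prod_{i\in I}\{0\},\qquad P=\boxtimes P_i=\bigoplus_I\pi_!\mathbf 1_{B_I^0}.$$

Let $A_i=\underline{End}(P_i)$ and $H_i=\underline{Hom}(g_i^*P_i,M_i)$. This is the case $W=X=\mathbb A^1$ of §2.1, in which $\star$ is the tensor product. As in (2.1.1), the evaluation maps define
$$\theta:(\boxtimes H_i)\otimes_{g^*(\boxtimes A_i)}g^*(P^Q)\to(\boxtimes M_i)^Q,\qquad Q\in D(\mathbb A^n).\tag{3.1.1}$$

**Theorem 3.1.1.** *The morphism (3.1.1) is invertible on $g^{-1}(0)$. Hence for every $f:\mathbb A^n\to\mathbb A^1$ and every $E$ we have, on $g^{-1}(0)$,*
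$$\Psi^E_{f\circ g}(\boxtimes M_i)\simeq(H_1\boxtimes\dots\boxtimes H_n)\otimes_{A_{1,0}\otimes\dots\otimes A_{n,0}}\ \bigoplus_{I\subset[1,n]}\Psi^E_f(\pi_!\mathbf 1_{B^0_I})_0.\tag{3.1.2}$$

*Proof.* If $Y_i=\mathbb A^1$ and $M_i=P_i$ for all $i$, then $H_i=A_i$ and the claim is clear.

Now regard the cone of $\theta$, restricted to $g^{-1}(0)$, as a functor of one $M_i$. By the proof of Lemma 2.1.1 it commutes with twists, smooth pull-back and proper push-forward. It vanishes if $Y_i$ lies over $\mathbb G_m$. By Lemma 1.2.2 and Corollary 1.4.2 we may therefore replace $P_i$ by $M_i$, one index at a time. Formula (3.1.2) follows by taking $Q=f^*E_\lambda$ and passing to the colimit. ∎

### §3.2 Germs

Let $k=\mathbb C$, and let $D$ be the system of étale motives with rational coefficients. It is defined on all noetherian schemes of finite dimension. We use two facts from [C-D, §§4.3, 14.3].

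- An object vanishes if it vanishes on a set of field-valued points covering the scheme.
- Pull-back along a regular morphism commutes with $\underline{Hom}(Q,-)$ for geometric $Q$.

Let $g_i\in\mathbb C[[y_i]]$ and $f\in\mathbb C[[x]]$ have no constant terms. Put
$$\hat Y_i=\operatorname{Spec}\mathbb C[[y_i]],\qquad\hat Y=\operatorname{Spec}\mathbb C[[y_1,\dots,y_n]],\qquad\hat X=\operatorname{Spec}\mathbb C[[x]].$$

**Proposition 3.2.1.** *Let $B_i$ be the cover $x_i=\xi_i^{d_i}$, where $d_i$ is sufficiently divisible in terms of $g_i$. Then (3.1.2) holds at the closed point of $\hat Y$, for $M_i=\mathbf 1_{\hat Y_i}$, every $f$, and every diagram $E$ of geometric objects.*

*Proof.* Let $Q\in D(\hat X)$ be geometric. The morphism (3.1.1) is defined whenever we have excellent $\mathbb A^1$-schemes $Z_i$ with objects $M_i$, and an excellent $\hat X$-scheme $Z$ with compatible maps $Z\to Z_i$. One pulls all terms back to $Z$. This construction commutes with regular pull-back in the $Z_i$ and $Z$. It also commutes with proper push-forward in $Z_i$, when $Z$ is changed by base change.

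By Hironaka's theorem and induction on the dimension, $\mathbf 1_{\hat Y_i}$ lies in the thick subcategory generated by finitely many $a_*\mathbf 1_{Z_i}$. Here $a$ is proper, $Z_i$ is regular, and on $Z_i$ the function $g_i$ is zero or defines a normal crossing divisor. So it suffices to show that the cone of $\theta$ vanishes over $0\in\hat X$, for these $(Z_i,\mathbf 1)$ and the corresponding proper $\hat Y$-scheme $Z$.

This can be checked on the completions of $Z$ at its closed points $z=(z_i)$. In suitable coordinates
$$\hat{\mathcal O}_{Z_i,z_i}=\mathbb C[[w_i]],\qquad\hat{\mathcal O}_{Z,z}=\mathbb C[[w_1,\dots,w_n]],$$
and $g_i$ is zero or a monomial in the variables $w_i$. These rings are also the completions at the origin of $Y_i'=\operatorname{Spec}\mathbb C[w_i]$ and of $Y'=(\prod Y_i')\times_{\mathbb A^n}\hat X$. Completions of excellent local rings are regular morphisms. So it suffices to treat $(Y'_i,\mathbf 1)$ and $Y'$.

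Only finitely many monomials occur. Choose $d_i$ by Corollary 1.4.2 for all of them. The proof of Theorem 3.1.1 then applies unchanged after base change to $\hat X$. ∎

### §3.3 Convolution theorem for spectral pairs

**Corollary 3.3.1.** *Formula (0.1) holds for all holomorphic germs $f,g_1,\dots,g_n$ vanishing at the origin.*

*Proof.* Put $\mathbb L=[\mathbb Q(-1)]$. We embed the Grothendieck rings in their completions, in which sums with weights tending to $+\infty$ converge. The right side of (0.1) is unchanged when $d_i$ is replaced by a multiple. So we may choose $d_i$ as in Proposition 3.2.1.

Let $m$ be sufficiently divisible, and let $E$ be the single object $e_!\mathbf 1$, where $e:\mathbb G_m\to\mathbb A^1$ is $\tau\mapsto\tau^m$. By [T, (3.2.1)], $(1-\mathbb L)\phi_h$ is the class of the cohomology of the germ $\{\tau^m=h\ne0\}$. It equals the class of the Hodge realization of $\Psi^E_h(\mathbf 1)_0$, compatibly with finite group actions. Indeed, on an equivariant normal crossing resolution both are the same alternating sum of Tate twisted classes of intersections of components lying over the origin. For the first class this is [T, §3.1], and for the second it follows from purity.

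Take the Hodge realization of (3.1.2) at the closed point, and write its right side as $H\otimes_AL$, with $L=\bigoplus L_I$. The semisimple algebra $R_i=\mathbb Q[G_i]\times\mathbb Q$ acts on $P_i=P'\oplus P''$, where $P'=\pi_{i!}\mathbf 1_{B_i^0}$ and $P''=\mathbf 1_{\{0\}}$. The four entries of $A_{i,0}$ have the following cohomology:
$$\begin{aligned}
\underline{Hom}(P',P')_0&:\ \mathbb Q[G_i]\otimes H^*(\mathbb G_m),&\qquad\underline{Hom}(P'',P')_0&:\ H^*(\mathbb G_m)[-1],\\
\underline{Hom}(P',P'')_0&:\ 0,&\underline{Hom}(P'',P'')_0&:\ \mathbb Q.
\end{aligned}$$
The two summands of the stalk of $H_i$ have the classes $(1-\mathbb L)\phi_{g_i}$ and $1-(1-\mathbb L)\phi_{g_i}^{G_i}$. Hence $[H_i]=c_i\otimes_{R_i}[A_{i,0}]$, where $c_i=(\phi_{g_i},1)$. With $R=\bigotimes R_i$ and $c=\bigotimes c_i$, this gives $[H]=c\otimes_R[A]$.

Let $\bar A=\operatorname{Cone}(R\to A)$. The bar construction relative to $R$ filters $H\otimes_AL$, with graded pieces
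$$H\otimes_R\bar A^{\otimes_Rq}\otimes_RL[q],\qquad q\ge0.$$
The weights of $\bar A$ are non-negative, and its part of weight zero is strictly triangular for the inclusion order on the subsets $I$. So the weights of the graded pieces tend to $+\infty$, and we may sum their classes. Since $[H]=c+c\otimes_R[\bar A]$, the sum telescopes to $c\otimes_R[L]$. Thus
$$(1-\mathbb L)\phi_{f\circ g}=\sum_I\Big(\prod_{i\notin I}\phi_{g_i}\cdot[L_I]\Big)^{G_I}.$$

By inclusion and exclusion,
$$[L_I]=(1-\mathbb L)\sum_{K\supset I}(-1)^{\#(K\setminus I)}(\tilde\Phi_{f_K}+1).$$
After division by $1-\mathbb L$, the terms $+1$ contribute $1$ in total. For fixed $K$, summation over $I\subset K$ produces the factor
$$\prod_{i\in K}(1-\phi_{g_i})=(-1)^{\#K}\prod_{i\in K}\Phi_{g_i}.$$
For $i\in K$ the group $G_i$ acts trivially on $\tilde\Phi_{f_K}$. This gives (0.1). ∎
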